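\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\wt}{\widetilde}
\newcommand{\msh}{\mu\mathit{sh}}
\DeclareMathOperator{\Rhom}{Rhom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\lt}{lt}

\begin{document}

\title{\textbf{Persistence of nontrivial knots in clean Lagrangian intersections}}
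\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two Lagrangian spheres in a symplectic $6$-manifold that meet cleanly along a circle determine two knots and an integer framing. Smith asked whether a nearby Hamiltonian isotopy can change these knots, and Asplund and Li showed that it cannot when both are trivial. We treat nontrivial knots. For all knots and all framings, both Alexander polynomials persist. A torus knot paired with an unknot persists for every framing. In framing zero neither genus can increase, and every fibered knot paired with an unknot persists. The proofs combine a twisted Viterbo functor with the division rings associated to $3$-manifold groups.
\end{abstract}

\section{Introduction}

\subsection{Summary of results}

Let $Q_0$ and $Q_1$ be Lagrangian spheres in a symplectic $6$-manifold, meeting cleanly along a circle $Z$. Write $K_i$ for the knot type of $Z$ in $Q_i$. The symplectic form makes the two normal bundles of $Z$ dual to each other, so the two Seifert framings differ by an integer $k$, the \emph{framing} of the pair. The union $Q_0\cup Q_1$ has a standard Stein neighborhood. Following \cite{AL}, we call a Hamiltonian isotopy \emph{nearby} if it is supported in such a neighborhood.

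\begin{theorem}\label{thm:intro}
Suppose that $K_1$ is the unknot, and that either
\begin{enumerate}[(a)]
\item $K_0$ is a torus knot and $k$ is arbitrary, or
\item $K_0$ is any fibered knot and $k=0$.
\end{enumerate}
If nearby Hamiltonian isotopies move $Q_0$ and $Q_1$ to spheres meeting cleanly along a circle, then that circle has type $K_0$ in the first sphere and is unknotted in the second.
\end{theorem}

The unknot counts as a torus knot, and that case of (a) is the main theorem of Asplund--Li \cite{AL}. Both results address the following question of Smith.

\begin{question}[{\cite[Question 1.5]{GP}}]\label{q:smith}
Can a (nearby) Hamiltonian isotopy alter the knot types of a circle along which two Lagrangian $3$-spheres meet cleanly?
\end{question}

The completion of the standard neighborhood is the \emph{double bubble plumbing} $W_k(K_0,K_1)$ of \cite{SW}. Theorem \ref{thm:intro} follows from parts (ii)--(iv) of our main result, in which $\Delta$ is the Alexander polynomial and $g$ is the Seifert genus.

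\begin{theorem}\label{thm:main}
Let $K_0,K_1$ be any knots and $k$ any integer. Let $Q_0',Q_1'\subset W_k(K_0,K_1)$ be Hamiltonian isotopic to the core spheres $Q_0,Q_1$. Suppose that they meet cleanly along a circle, of type $K_i'$ in $Q_i'$.
\begin{enumerate}[(i)]
\item $\Delta_{K_i'}=\Delta_{K_i}$ for $i=0,1$, and the new pair has framing $k$.
\item If $K_i=T(p_i,q_i)$ are torus knots and $k=p_1q_1-p_0q_0$, then $K_i'=K_i$ for $i=0,1$. Since $T(1,n)$ is the unknot for every $n$, this covers all framings when one of the knots is trivial.
\item If $k=0$, then $g(K_i')\le g(K_i)$ for $i=0,1$.
\item If $k=0$, $K_0$ is fibered, and no zero of $\Delta_{K_1}$ is a root of unity, then $K_0'=K_0$.
\end{enumerate}
\end{theorem}

By (i), a knot with nontrivial Alexander polynomial can never be untied. By (iii), in framing zero unknottedness persists in each sphere separately, whatever the knot in the other sphere. We do not settle the nearby case of Question \ref{q:smith} for all knots; the remaining cases are discussed at the end of the paper.

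\begin{remark}
\begin{enumerate}
\item For two unknots, persistence was proved by Smith--Wemyss \cite{SW} for $k=0$, by Ganatra--Pomerleano \cite{GP} for $k=1$, and by Asplund--Li \cite{AL} in general. Our proof is independent of theirs. We know of no earlier persistence result for two spheres meeting along a nontrivial knot.
\item Okamoto \cite{Oka} and Asano--Okamoto \cite{AO} study the analogous problem for a knot conormal and the zero section of $T^*\R^3$. In \cite{AO} a fully faithful functor between sheaf categories yields an epimorphism of knot groups, and the $(2,q)$-torus knots and the figure-eight knot are shown to persist. We take from that paper the idea of extracting a homomorphism from such a functor.
\end{enumerate}
\end{remark}

\subsection{Outline of the proof of the main result}

We attach to $Q_0\cup Q_1$ a category $\cC$ of microsheaves. Its heart consists of pairs of representations of the two knot groups, coupled along the boundary torus. We twist by a parameter $s$ coming from $H^2$ of the plumbing. This lets every $SL_2(\C)$-representation of either knot group contribute, regardless of the framing.

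Viterbo functoriality gives a fully faithful functor $F\colon\cC'\to\cC$, where $\cC'$ belongs to the new pair. In contrast with \cite{AO}, both Lagrangians are closed, so there is no region at infinity where $F$ is the identity, and we do not know that $F$ preserves hearts. We get around this in two ways.

First, $F$ preserves Euler characteristics and the determinant of the meridian. For torus knots this constrains the $A$-polynomial of $K_i'$ enough to apply a theorem of Baldwin--Sivek \cite{BS}.

Second, by semicontinuity $F$ does take certain rank one objects over division rings into the heart. This produces homomorphisms from the old knot groups to a division ring built from a new one. The commutative case gives (i), and the division ring of the zero surgery gives (iii). For (iv) we recover an isomorphism of fiber groups from such a homomorphism.

\subsection*{Conventions}
Categories are $\C$-linear, and representations may be infinite-dimensional. Orientations of spheres are carried along isotopies, and we distinguish a knot from its mirror image.

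\subsection*{Outline}
Section \ref{sec:sheaves} constructs $F$. Section \ref{sec:algebra} contains the algebra and involves no symplectic geometry. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

\section{Microsheaves on double bubble plumbings}\label{sec:sheaves}

\subsection{The twisted category}

Write $W=W_k(K_0,K_1)$, and orient $Q_0$ and $Z$. Let $E_i\subset Q_i$ be the exterior of $Z$ and $G_i=\pi_1E_i$. The duality of normal bundles and a metric identify $\partial E_0$ with $\partial E_1$. Let $m$ be the common meridian, and orient $m$ and $Q_1$ so that $m$ links $Z$ positively in both spheres. The sign of $k$ is fixed by the relation $l_0=l_1m^k$ between the Seifert longitudes.

We use the usual Liouville form on the plumbing. Its skeleton is $Q_0\cup Q_1$, and it is the canonical form on $T^*E_i\subset W\setminus Q_{1-i}$. The cotangent fibers extend to a polarization of $W$.

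Push $m$ into the interior of $E_0$, and let $e\in H^2(W;\Z)$ be dual to $T^*E_0|_m$. It takes the value $1$ on the union of Seifert surfaces for $Z$ in $Q_0$ and $Q_1$. Take the circle bundle with Euler class $e$ over a large compact domain in $W$, and trivialize it over each $Q_i$. Choose a connection form $\theta$ that is trivial over each $T^*E_i$. Thicken the bundle by a small interval with coordinate $r$, and add $r\theta$ to the Liouville form. The completion $\wt W$ is a polarized Weinstein $8$-manifold containing $T^*(E_i\times S^1)$.

A tilde will denote the preimage in $\{r=0\}$ of a subset of $W$. Exact Lagrangians and their isotopies lift in this way, and the skeleton of $\wt W$ is $\wt Q_0\cup\wt Q_1$. Let
\[
\cC=\msh(\wt Q_0\cup\wt Q_1)
\]
be its category of microsheaves \cite{NS}. Monodromy along the circle fibers is an automorphism of the identity functor. After the choice of sign made in the next proof, we call it $s$.

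\begin{lemma}\label{lem:heart}
The category $\cC$ has a t-structure and a conservative pair of t-exact functors $V_0,V_1$ to complexes of vector spaces. An object of the heart consists of representations $V_i$ of $G_i\times\langle s\rangle$ and maps $a\colon V_0\to V_1$, $b\colon V_1\to V_0$ commuting with $s$, such that
\begin{equation}\label{eq:rel}
1+ba=m,\qquad 1+ab=m,\qquad a\,l_0=s\,l_1m^k\,a,\qquad l_0\,b=b\,s\,l_1m^k .
\end{equation}
\end{lemma}

\begin{proof}
Near $\wt Q_i$ the skeleton is the union of the zero section of $T^*\wt Q_i$ and the conormal bundle of $\wt Z$. Microsheaves there form the category $\cC_i$ of sheaves on $\wt Q_i$ that are locally constant on $\wt Z$ and on its complement. On the overlap we get the category $\cC_{01}$ of such sheaves on the normal bundle of $\wt Z$. Hence
\begin{equation}\label{eq:glue}
\cC=\cC_0\times_{\cC_{01}}\cC_1 .
\end{equation}
The two descriptions of $\cC_{01}$ differ by the Fourier--Sato transform \cite{KS}, up to a shift and a sign local system on $Z$.

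Let $V_i$ be the generic stalk on $\wt Q_i$. The transform exchanges nearby and vanishing cycles, so after a shift $V_{1-i}$ is the vanishing cycle functor of $\cC_i$. The perverse t-structures therefore glue. Perverse sheaves are described by their canonical and variation maps \cite{MV}, and these are $a$ and $b$. The last two relations say that they are equivariant along $\wt Z$. The factor $s$ appears because the two trivializations of the circle bundle differ by one turn along $Z$. We absorb the sign local system into $s$.
\end{proof}

We call objects of the heart \emph{modules}. For a module $L$ over $\Lambda=\C[s^{\pm1}]$, let $S_i(L)$ have $V_i=L$ with trivial $G_i$-action and $V_{1-i}=0$. It is a local system on $\wt Q_i$. By \eqref{eq:glue}, the complex
\[
\mathbb H_i(N)=\Rhom(S_i(\Lambda),N)
\]
is the cohomology of $Q_i\times\{1\}$ with coefficients in the image of $N$ in $\cC_i$. Sections supported on $Z$ give a natural exact triangle
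\begin{equation}\label{eq:triangle}
R\Gamma\bigl(Z;\operatorname{Cone}(V_{1-i}\to V_i)\bigr)[-2]\longrightarrow\mathbb H_i(N)\longrightarrow R\Gamma(E_i;V_i).
\end{equation}

\subsection{The Viterbo functor}

Let $X$ be a polarized Weinstein manifold with skeleton $\mathfrak c$. Let $X'\subset X$ be an exactly embedded Weinstein domain with skeleton $\mathfrak c'$. Nothing is assumed about $X\setminus X'$. Exactness lifts $\mathfrak c'$ to a Legendrian in the contactization $X\times\R_t$, which lies in the boundary at infinity of $X\times T^*\R$. Consider the union of $\mathfrak c\times\R$ with the Liouville cone over this lift. Let $\mathcal S$ be the category of microsheaves on this union that vanish for $t\ll0$.

\begin{theorem}[\cite{GPS1,GPS2,Syl}]\label{thm:viterbo}
The restriction $\mathcal S\to\msh(\mathfrak c')$ to the cone is an equivalence, and the restriction $\mathcal S\to\msh(\mathfrak c)$ to $t\gg0$ is fully faithful. The resulting functor $\msh(\mathfrak c')\to\msh(\mathfrak c)$ preserves colimits and is invariant under isotopies of exact embeddings.
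\end{theorem}

Under the comparison of \cite{GPS2}, the two restrictions are right adjoint to the two functors that define Viterbo restriction in \cite{GPS1}. Full faithfulness is Sylvan's theorem that Viterbo restriction is a homological epimorphism \cite{Syl}. See \cite{NS} and \cite[Section 2]{LNS} for a purely sheaf-theoretic treatment of the functor.

Now take $Q_0',Q_1'$ as in Theorem \ref{thm:main}, and use primes for the data of this pair. After applying an ambient Hamiltonian diffeomorphism to both spheres, \emph{we assume that $Q_1'=Q_1$}. A standard neighborhood of $Q_0'\cup Q_1'$ is simply connected, so it is exactly embedded. We apply Theorem \ref{thm:viterbo} to its lift to $\wt W$, having built $\wt W$ over a domain containing the isotopy.

\begin{proposition}\label{prop:F}
For one orientation of $Z'$, the category $\cC'$ is described by Lemma \ref{lem:heart} with the data $(K_0',K_1',k')$. There is a fully faithful, colimit preserving functor $F\colon\cC'\to\cC$ that commutes with $s$ and satisfies $FS_i'(L)\cong S_i(L)$.
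\end{proposition}

\begin{proof}
Fiber monodromy is also defined on $\mathcal S$, so $F$ commutes with $s$. On objects supported on $\wt Q_i'$, the functor $F$ is the one associated to a cotangent neighborhood of $\wt Q_i'$. By isotopy invariance we may compute it using $\wt Q_i$, where a local system $N$ corresponds to $N\boxtimes\C_{[0,\infty)}\in\mathcal S$. Thus $FS_i'(L)\cong S_i(L)[n_i]$ for some integers $n_i$.

Let $d$ be the value of $e$ on the union of Seifert surfaces for $Z'$. The proof of Lemma \ref{lem:heart} describes $\cC'$, except that the factor $s$ in \eqref{eq:rel} becomes $\epsilon s^d$ for some sign $\epsilon$. Put $\C_\sigma=\Lambda/(s-\sigma)$. By \eqref{eq:triangle}, $\mathbb H_0(S_1'(\C_\sigma))$ is nonzero exactly when $\epsilon\sigma^d=1$, and $\mathbb H_0(S_1(\C_\sigma))$ is nonzero exactly when $\sigma=1$. When nonzero, both have cohomology in degrees $1$ and $2$. Full faithfulness gives $\epsilon=1$, $d=\pm1$ and $n_0=n_1$. Orient $Z'$ so that $d=1$, and shift $F$.
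\end{proof}

\subsection{Ranks and determinants}

For a $\C$-algebra $R$, an \emph{$R$-family} is a module with a commuting right $R$-action for which $V_0$ and $V_1$ are free of finite rank. Since $F$ preserves colimits, it commutes with derived change of rings. The determinant of an automorphism of a complex means the alternating product of its determinants on cohomology.

\begin{lemma}\label{lem:det}
\begin{enumerate}[(1)]
\item If $N'$ is an $R$-family, then $V_iFN'$ is quasi-isomorphic to a finite complex of finitely generated free $R$-modules. If $R=\C$, its Euler characteristic is $\dim V_iN'$.
\item If $R$ is a division ring, then $\det(m\,|\,V_0FN')=\det(m\,|\,V_0N')$ in $K_1(R)/\{\pm1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over $T^*(E_i\times S^1\times\R)$, the object of $\mathcal S$ corresponding to $N'$ is an ordinary sheaf on $E_i\times S^1\times\R$. It vanishes for $t\ll0$ and is the local system $V_iFN'$ for $t\gg0$. It is microsupported on the Legendrian lift of $\wt Q_0'\cup\wt Q_1'$, with the microstalks of $N'$.

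(1) Restrict this sheaf to a generic vertical line. The coordinate $t$ gives a finite filtration of $V_iFN'$, with one graded piece for each point where a cotangent fiber meets $Q_0'\cup Q_1'$. Each piece is a shift of $V_0N'$ or $V_1N'$. This proves the first claim. It also shows that the Euler characteristic is a fixed linear combination of $\dim V_0N'$ and $\dim V_1N'$. Taking $N'=S_j'(\C_1)$ determines the coefficients.

(2) Restrict instead to the cylinder $m\times\{1\}\times\R$. After a small perturbation away from $Q_1$, the set $c=Q_0'\cap T^*E_0|_m$ is a closed $1$-manifold whose front has only cusps and transverse crossings. Follow the filtration around $m$. At a crossing two graded pieces are exchanged. At a cusp two pieces appear or disappear, and they cancel by parallel transport through the cusp. So, up to sign, $\det(m\,|\,V_0FN')$ is the determinant of the holonomy of $V_0N'$ along a lift of $c$. Here $c$ is oriented along $m$ on strands of even shift and against $m$ on the others.

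The parity of the shift, which is a Maslov potential, is the local intersection sign of $Q_0'$ with the cotangent fiber, up to a global choice. The signs agree, because both the Euler characteristic of $V_0FS_0'(\C_1)$ and the total intersection number are $1$. Thus $c$ has its intersection orientation. As $T^*E_0|_m$ misses $Q_1'$, the linking number of $c$ with $Z'$ in $Q_0'$ is $d=1$. The lift of $c$ is therefore homologous in $E_0'\times S^1$ to $ms^j$, with $j$ independent of $N'$. Taking $N'=S_0'(\C_\sigma)$ for all $\sigma$ gives $j=0$.
\end{proof}

\section{Division rings and knot groups}\label{sec:algebra}

\subsection{Semicontinuity}

For a locally indicable group $\Gamma$, let $\cD(\Gamma)$ be the division closure of $\C\Gamma$ in the algebra of operators affiliated to the group von Neumann algebra. It is a Hughes-free division ring \cite[Corollary 6.3]{JL}. We use the following standard properties.
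\begin{itemize}
\item $\cD(\Gamma)$ is the union of the rings $\cD(H)$ over finitely generated $H\le\Gamma$, and $\cD(H)\cap\Gamma=H$.
\item Let $\Gamma\to\Z$ be onto, with kernel $\Gamma_0$, and let $\tau\mapsto1$. Then $\cD(\Gamma)$ is the Ore field of the skew Laurent polynomial ring
\[
\cR=\cK[\tau^{\pm1}],\qquad\cK=\cD(\Gamma_0).
\]
This ring is a principal ideal domain whose units are its nonzero homogeneous elements.
\item Suppose that $l\in\Gamma$ is central of infinite order and that $\Gamma/\langle l\rangle$ is bi-ordered. Then $\cD(\Gamma)$ embeds in the Malcev--Neumann ring of twisted series on $\Gamma/\langle l\rangle$ with well-ordered support and coefficients in $\F=\C(l)$ \cite{Hug}.
\item If $\Phi$ is free, then $\cD(\Phi)$ and $\cD(\Phi\times\langle l\rangle)$ are the universal fields of fractions of the free ideal rings $\C\Phi$ and $\F\Phi$ \cite{Lew}.
\end{itemize}

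Call a locally indicable group $\Gamma$ \emph{semicontinuous} if every square matrix over $\C\Gamma$ with invertible augmentation is invertible over $\cD(\Gamma)$. Then the rank of any matrix over $\cD(\Gamma)$ is at least the rank of its augmentation. So every finite free complex $C$ satisfies
\begin{equation}\label{eq:semi}
\dim_{\cD(\Gamma)}H^j(C\otimes_{\C\Gamma}\cD(\Gamma))\le\dim_\C H^j(C\otimes_{\C\Gamma}\C).
\end{equation}

For a nontrivial knot $K$ with group $G$ and longitude $l$, put
\[
\overline\Pi_K=\pi_1S^3_0(K),\qquad\Pi_K=G/[G,l].
\]
By Gabai \cite{Gab}, the zero surgery $S^3_0(K)$ is irreducible, a generator of its first cohomology has Thurston norm $2g(K)-2$, and it fibers if and only if $K$ does. In particular it is aspherical, and $\overline\Pi_K$ is locally indicable \cite{How}. By van Kampen's theorem, $\Pi_K$ is the fundamental group of the circle bundle over $S^3_0(K)$ whose Euler class is a generator. So it is a central extension of $\overline\Pi_K$ by $\langle l\rangle\cong\Z$, and is also locally indicable. For these two groups, and for $\Z$, the rings $\cK$ and $\cR$ always refer to the abelianization map, with $\tau=m$.

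\begin{lemma}\label{lem:semi}
The groups $\Z$ and $\overline\Pi_K$ are semicontinuous. If $K$ is fibered, so is $\Pi_K$.
\end{lemma}

\begin{proof}
\emph{Step 1: if the kernel $\Gamma_0$ of $\Gamma\to\Z$ is semicontinuous, so is $\Gamma$.} Let $A$ be an $n\times n$ matrix with invertible augmentation. Its image over $\C[\tau^{\pm1}]$ is injective. The restriction of $A$ to $\bigoplus_{|j|\le N}\tau^j\cK^n$ is therefore given by a rectangular matrix over $\C\Gamma_0$ with injective augmentation, and so is injective. Hence $A$ is injective on $\cR^n$ and invertible over the Ore field.

\emph{Step 2: subgroups $H\le\overline\Pi_K$ of infinite index are semicontinuous.} We adapt the homological argument of \cite{HL}, which goes back to Jaikin-Zapirain. We may assume that $H$ is nontrivial and finitely generated. It is then the group of a compact aspherical $3$-manifold with nonempty boundary. Such a group has a finite index subgroup $H_1=\Phi\rtimes\Z$ with $\Phi$ free \cite{KL}, and finitely generated projective $\C H$-modules are stably free \cite{Wal}.

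Suppose that $uA=0$ for a nonzero row $u$ over $\cD(H)$. Let $M\subset\cD(H)$ be the right $\C H$-module generated by its entries. Then $A$ factors through the kernel $J$ in
\[
0\to J\to(\C H)^n\xrightarrow{u}M\to0.
\]
It suffices to show that $J$ is stably free of rank less than $n$.

The module $M$ lies in a free module over $\cR_1=\cD(\Phi)[\tau^{\pm1}]$. The $\C H_1$-module $\cR_1$ is induced from $\Phi$, so it has projective dimension at most $1$. As $\C H_1$ has global dimension at most $2$, the same bound holds for $M$. Thus $J$ is projective over $\C H_1$, and hence over $\C H$. Moreover
\[
\Tor_1^{\C H}(M,\cD(H))=\Tor_1^{\C\Phi}(M,\cD(\Phi))\otimes_{\cR_1}\cD(H_1)=0 .
\]
Indeed, $\C\Phi$ is hereditary, $M$ embeds in a $\cD(\Phi)$-vector space, and $\Tor_1^{\C\Phi}(\cD(\Phi),\cD(\Phi))$ vanishes, as it does for any universal localization \cite[Chapter 4]{Sch}. So $\dim J\otimes\cD(H)<n$. Write $J$ as a summand of a free module. This bound shows that $J$ involves only finitely many coordinates, so it is finitely generated, as required.

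The two steps prove the claims for $\Z$ and $\overline\Pi_K$. If $K$ is fibered, then $\Pi_K$ is obtained by three successive extensions with quotient $\Z$ from a free subgroup of the closed fiber group, so they apply again.
\end{proof}

\subsection{Twisted cohomology of knot exteriors}

Let $E$ be the exterior of a knot $K$. Let $\phi\colon\pi_1E\to\cR^\times$ be a homomorphism with $\deg\phi(m)=1$, and write $H^*(E;\phi)$ for cohomology with coefficients in $\cR$. If these right $\cR$-modules are torsion, let $[E,\phi]$ be their alternating sum in the Grothendieck group of modules of finite length. The next lemma is the argument of Cochran \cite{Coc} and Harvey \cite{Har}.

\begin{lemma}\label{lem:MV}
Suppose that $H^*(E;\phi)$ is torsion. Then it is concentrated in degrees $1$ and $2$, and $\dim_\cK[E,\phi]\le2g(K)-1$. If $H^1(E;\phi)\ne0$, then $\phi$ is abelian and $H^1(E;\phi)\cong\cR/(\phi(m)-1)\cR$.
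\end{lemma}

\begin{proof}
Cut $E$ along a minimal genus Seifert surface $S$ to get $X$. The Mayer--Vietoris maps
\[
H^j(X;\cK)\otimes_\cK\cR\longrightarrow H^j(S;\cK)\otimes_\cK\cR
\]
have the form $A+B\tau$, with $A$ and $B$ over $\cK$. By the torsion hypothesis they are injective and square, of size $b_j=\dim H^j(S;\cK)$. The cokernel is $H^{j+1}(E;\phi)$, and it has dimension at most $b_j$ \cite[Section 9]{Har}.

If $b_0\ne0$, then $\pi_1X$ acts trivially. It normally generates the commutator subgroup, so $\phi$ is abelian and the map in degree zero is $\phi(m)-1$. In either case $\dim H^1=b_0$. Hence $\dim H^2-\dim H^1\le b_1-b_0=2g(K)-1$.
\end{proof}

\subsection{Bounded subgroups}

Call a subset of $\cD(\Gamma)$ \emph{bounded} if it lies in a finite sum $\sum_{i,j}u_i\,\C\Gamma\,v_j$ with $u_i,v_j\in\cD(\Gamma)$. Call it \emph{generating} if it lies in no proper division $\C$-subalgebra. Both properties are preserved by conjugation.

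\begin{lemma}\label{lem:descend}
Let $\Gamma\to\Z$ be onto, and let $H\le\cD(\Gamma)^\times$.
\begin{enumerate}[(1)]
\item If $H$ is bounded, it is conjugate into $\cR^\times$.
\item If $H\le\cR^\times$ is bounded (respectively generating), then $H\cap\cK$ is bounded (respectively generating) in $\cK=\cD(\Gamma_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $H$ is bounded. Choose nonzero $p,q\in\cR$ with all $pu_i$ and $v_jq$ in $\cR$. We may assume that their lowest terms $p_0,q_0$ have degree zero. The right module $\sum_{x\in H}xq\cR$ lies in $p^{-1}\cR$, so it equals $y\cR$ for some $y$. Then $y^{-1}Hy\subset\cR^\times$, proving (1).

For $x\in H\cap\cK$, the degree zero part of $pxq$ is $p_0xq_0$. It lies in $\sum u\,\C\Gamma_0\,v$, where $u$ runs over the left coefficients of the $pu_i$ and $v$ over the right coefficients of the $v_jq$. So $H\cap\cK$ is bounded.

Suppose that $H\le\cR^\times$ is generating. Let $x\in H$ have least positive degree, and let $\cK_0$ be the division algebra generated by $H\cap\cK$. Then every element of $\cD(\Gamma)$ expands as a Laurent series in $x$ over $\cK_0$. Hence $\cK_0=\cK$.
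\end{proof}

\begin{lemma}\label{lem:free}
Let $\Phi$ be free of infinite rank, and let $H\le\cD(\Phi\times\langle l\rangle)^\times$ be bounded and generating. Then every finitely generated $L\le H$ is conjugate into $\F^\times\Phi$.
\end{lemma}

\begin{proof}
Write $\Phi=\Phi_1*\Phi_2$, where $\Phi_1$ is finitely generated and $\cD_1=\cD(\Phi_1\times\langle l\rangle)$ contains $L$ and all the $u_i,v_j$. As a Malcev--Neumann series, each element of $H$ is supported on finitely many double cosets of $\Phi_1$. Choose $x\in H\setminus\cD_1$ and write it as a finite sum
\[
x=\sum_g\sum_i\alpha_{g,i}\,g\,\beta_{g,i},\qquad\alpha_{g,i},\beta_{g,i}\in\cD_1 .
\]
Here each $g$ is trivial or is a reduced word beginning and ending in $\Phi_2$. For each $g$ we take both families $(\alpha_{g,i})_i$ and $(\beta_{g,i})_i$ linearly independent over $\F$.

Fix a word $g\ne1$ of maximal syllable length in this sum, and drop it from the subscripts. Let $z\in L$ and $1\ne w\in\Phi_1$. By maximality and uniqueness of reduced words, the part of $xzx$ supported on $\Phi_1gwg\Phi_1$ is
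\[
\sum_{i,j}(\beta_iz\alpha_j)_w\;\alpha_i\,gwg\,\beta_j ,
\]
where $(\cdot)_w$ is the coefficient of $w$. The group $\Phi_1\times\Phi_1$ acts freely on this double coset, so the sum vanishes only if every $(\beta_iz\alpha_j)_w$ does. Since $xzx\in H$, each $\beta_iz\alpha_j$ has finite support. We have found nonzero $\alpha,\beta\in\cD_1$ with
\[
\beta L\alpha\subset\cO:=\F\Phi_1 .
\]

Let $I$ be the right ideal generated by $\beta L\alpha$. In a free ideal ring, the principal right ideals containing a given nonzero element form a lattice of finite length \cite{Coh}. So $I=dI'$, where $I'$ contains elements $x_1,\dots,x_r$ with no common left factor other than units.

Any $y\in d^{-1}\beta L\beta^{-1}d$ satisfies $yI'\subset I'$. The matrix over $\cO$ with rows $(x_j)$ and $(yx_j)$ has rank one over the universal field $\cD_1$. So it has inner rank one \cite{Coh}, that is, $x_j=px_j'$ and $yx_j=qx_j'$ with $p,q,x_j'\in\cO$. Then $p$ is a unit and $y=qp^{-1}\in\cO$. Thus $L$ is conjugate into $\cO^\times=\F^\times\Phi_1$.
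\end{proof}

\subsection{Recognizing a fibered knot}

Let $K$ be nontrivial, let $\Pi$ be $\overline\Pi_K$ or $\Pi_K$, and let $P=[\Pi,\Pi]$, so that $\cK=\cD(P)$. In the first case $l=1$, and we put $\F=\C$.

\begin{lemma}\label{lem:conj}
Suppose that $y^{-1}my=c\,m_1$, where $y\in\cK^\times$, $c\in\F^\times$ and $m_1\in Pm$. Then $x^{-1}m^nx=c^nm_1^n$ for some $x\in P$ and $n\ge1$.
\end{lemma}

\begin{proof}
We have $mym_1^{-1}=cy$, so $m_1y^*ym_1^{-1}=|c|^2y^*y$ as affiliated operators. Apply the strictly increasing function $t/(1+t)$, and take traces against the central projections $\{|c|>1\}$ and $\{|c|<1\}$. This shows that $|c|=1$. So the unitary polar factor $w\in\ell^2P$ of $y$ satisfies $mwm_1^{-1}=cw$.

Decompose $w$ along the cosets of $\langle l\rangle$. The map $x\mapsto mxm_1^{-1}$ permutes these cosets and preserves the norms of the components of $w$. Hence a coset $\langle l\rangle x$ carrying a nonzero component has a finite orbit, say $m^nxm_1^{-n}=l^jx$. That component is killed by $l^j-c^n\in\F$, so $l^j=c^n$.
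\end{proof}

\begin{lemma}\label{lem:roots}
Let $K$ be fibered of genus at least $2$. If $m_1\in\Pi_K$ and $m_1^n=m^n$ for some $n\ge1$, then the images of $m$ and $m_1$ in $\overline\Pi_K$ are conjugate.
\end{lemma}

\begin{proof}
Put $Y=S^3_0(K)$. If the images commute they are equal, since $\pi_1Y$ is torsion-free. Otherwise the centralizer of $m^n$ in $\pi_1Y$ is nonabelian. After conjugation it then lies in $\pi_1X$ for a Seifert piece $X$ of $Y$ \cite[Section 2.5]{AFW}.

The piece $X$ is the mapping torus of a periodic map. So its regular fiber $f$ is central in $\pi_1X$ and has some degree $d>0$ over the circle. Nontrivial elements of the orbifold group $\pi_1X/\langle f\rangle$ have cyclic centralizers. As $m$ and $m_1$ do not commute in $\pi_1X$, they must have finite order in the orbifold group. They have degree one, so they are conjugate to singular fibers $c$ and $c_1$ of multiplicity $d>1$. It remains to rule out $c\ne c_1$.

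The curve $c$ generates $H_1(Y)$. So the circle bundle with group $\Pi_K$ has a section over $Y\setminus c$ that lifts a meridian $\mu$ of $c$ to $l^{\pm1}$. Use it to lift $f$ to an element $\tilde f$, central in the preimage of $\pi_1X$. If $c_1\ne c$, then $m_1^d\in\tilde f\langle l^d\rangle$. Near $c$ we have $f=(c')^d\mu^\beta$, where $c'$ is parallel to $c$ and $\gcd(\beta,d)=1$. Hence $m^d\in\tilde f\,l^{\pm\beta}\langle l^d\rangle$. Now $m^{dn}=m_1^{dn}$ forces $d\mid\beta$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:recognize}
Let $J$ and $K$ be fibered knots of the same genus $g\ge1$, let $G$ be the group of $J$, and let $\Pi=\Pi_K$. Suppose that $\phi\colon G\to\cR^\times$ has bounded, generating image, and sends the meridian and longitude of $J$ to $m$ and $l$. Then $J=K$.
\end{proposition}

\begin{proof}
Let $\Sigma_J,\Sigma_K$ be the closed fibers, based at the centers of the capping discs. Let $h_J,h_K$ be the monodromy automorphisms, given by conjugation by the meridians. It suffices to find an orientation-preserving isomorphism $\pi_1\Sigma_J\to\pi_1\Sigma_K$ intertwining them. Indeed, the monodromies of the punctured fibers are then conjugate by the pointed Dehn--Nielsen--Baer theorem. The complements are then homeomorphic preserving orientation, and $J=K$ by Gordon--Luecke \cite{GL}.

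Let $B=[G,G]$ be the group of the bordered fiber of $J$. By Lemma \ref{lem:descend}, $\phi(B)$ is bounded and generating in $\cK$. Bi-order $P/\langle l\rangle=\pi_1\Sigma_K$, and call the elements of $\F^\times P$ \emph{monomials}. Taking lowest terms is a homomorphism $\lt\colon\cK^\times\to\F^\times P$. Modulo $\F^\times$, the composite $\lt\circ\phi$ induces
\[
\psi\colon\pi_1\Sigma_J\longrightarrow\pi_1\Sigma_K .
\]
Apply $\lt\circ\phi$ to the expression of the longitude as a product of $g$ commutators. The scalars cancel, and $P$ has Euler number one, so we get $l=l^{\deg\psi}$. Thus $\psi$ has degree one. The genera agree, so it is an isomorphism.

\emph{Genus one.} Here $\C P$ is an Ore domain, so $\beta\phi(B)\alpha\subset\C P$ for some nonzero $\alpha,\beta\in\C P$. For $0\ne x\in\C P$ and $\chi\in H^1(\Sigma_K;\R)$, let $\nu_x(\chi)$ be the minimum of $\chi$ on the support of $x$. This function of $\chi$ is concave, and $x\mapsto\nu_x$ extends to a homomorphism on $\cK^\times$. For $x\in B$, the function $\nu_\beta+n\nu_{\phi(x)}+\nu_\alpha$ is concave for every $n\in\Z$. So $\nu_{\phi(x)}$ is linear. It agrees with evaluation on $\psi(x)$ on an open set, and hence everywhere. This description of $\psi$ does not involve the order, so $\psi h_J=h_K\psi$.

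\emph{Higher genus.} We first note the following.
\begin{itemize}
\item[$(*)$] If $y\in\cK^\times$ conjugates a group of monomials with nonabelian image in $\pi_1\Sigma_K$ to a group of monomials, then $y$ is a monomial.
\end{itemize}
To see this, normalize so that $\lt y=1$. Taking lowest terms shows that $y$ commutes with the group. The group then acts on the well-ordered support of $y$ by order automorphisms, hence trivially. A nonabelian subgroup of $\pi_1\Sigma_K$ has trivial centralizer, so $y=1$.

Choose an epimorphism $P\to\Z$. Its kernel is $\Phi\times\langle l\rangle$, with $\Phi$ free of infinite rank. Let $L\le[B,B]$ be finitely generated. By Lemmas \ref{lem:descend} and \ref{lem:free}, there is $y\in\cK^\times$ such that $y^{-1}\phi(L)y$ consists of monomials. Normalize so that $\lt y=1$. By $(*)$, this $y$ is unique once $\psi(L)$ is nonabelian. So a single $y$ works for all $L$, and
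\[
y^{-1}\phi(x)y=\lt\phi(x)\qquad\text{for all }x\in[B,B].
\]
Conjugation by $y^{-1}my$ takes $\lt\phi(x)$ to $\lt\phi(h_Jx)$. By $(*)$ again, $y^{-1}my=c\,m_1$ with $c\in\F^\times$ and $m_1\in Pm$. Thus $\psi h_J\psi^{-1}$ agrees with conjugation by $m_1$ on the commutator subgroup of $\pi_1\Sigma_K$. That subgroup is normal with trivial centralizer, so the two automorphisms agree everywhere.

Lemma \ref{lem:conj} gives $x^{-1}m^nx=c^nm_1^n$. In particular $c^n$ is a power of $l$. Since $c\in\C(l)$, we have $c^n=l^{nj}$ for an integer $j$, and so $m^n=(xl^jm_1x^{-1})^n$. By Lemma \ref{lem:roots}, the images of $m$ and $m_1$ are conjugate in $\overline\Pi_K$, and the conjugating element can be taken in $\pi_1\Sigma_K$. Composing $\psi$ with this inner automorphism gives the required isomorphism.
\end{proof}

\section{Knot types of clean Lagrangian intersections}\label{sec:proof}

We return to the setting of Theorem \ref{thm:main} and the functor $F$ of Proposition \ref{prop:F}.

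\subsection{Comparing rank one families}

Let $\Pi=\Z$ be the abelianization of $G_0'$. If $k'=0$ and $K_0'$ is nontrivial, we also allow $\Pi=\overline\Pi_{K_0'}$. If moreover $K_0'$ is fibered, we allow $\Pi=\Pi_{K_0'}$. In each case $\Pi$ is semicontinuous and $\sigma=lm^{-k'}\in\Pi$ is central. Write $\cD=\cD(\Pi)$. Let $\phi_0'\colon G_0'\to\Pi$ be the quotient map, and let $\phi_1'\colon G_1'\to\langle m\rangle\subset\Pi$ be the abelianization.

\begin{proposition}\label{prop:compare}
There are homomorphisms $\phi_i\colon G_i\to\cR^\times$ with the following properties.
\begin{enumerate}[(1)]
\item The element $\phi_0(m)=\phi_1(m)$ has degree one, and equals $\pm m$ if $\Pi=\Z$. Moreover $\phi_0(l_0)=\sigma\,\phi_1(l_1m^k)$.
\item The classes $[E_i,\phi_i]$ and $[E_i',\phi_i']$ are defined and equal, for $i=0,1$.
\item The set $\phi_0(G_0)$ is bounded, and $\phi_0(G_0)\cup\phi_1(G_1)$ is generating.
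\end{enumerate}
\end{proposition}

\begin{proof}
Let $N'$ be the $\C\Pi$-family with $V_i=\C\Pi$, on which $G_i'$ acts through $\phi_i'$, and with $s=\sigma$, $a=m-1$ and $b=1$. Subscripts will denote change of rings.

The augmentation $N'_\C$ is an extension of $S_1'(\C_1)$ by $S_0'(\C_1)$. So each $V_iFN'_\C$ is one-dimensional and lies in degree zero. By Lemma \ref{lem:det}(1), inequality \eqref{eq:semi} and invariance of the Euler characteristic, the same holds for $V_iFN'_\cD$ over $\cD$. Let $N$ be the quotient of $H^0(FN'_\cR)$ by its $\cR$-torsion. Then $N$ is an $\cR$-family of rank $(1,1)$ with $N_\cD\cong FN'_\cD$. The object $FN'_\cR$ is an iterated extension of $N$ and of shifts of modules that have finite length over $\cR$. Bases of $V_0N$ and $V_1N$ define $\phi_0$ and $\phi_1$.

(1) By Lemma \ref{lem:det}(2), $\phi_0(m)$ and $m$ agree in $K_1(\cD)/\{\pm1\}$. So $\phi_0(m)$ has degree one, and it is $\pm m$ in the commutative case. The difference between top and bottom degree is additive under products, and it equals one for $ba=\phi_0(m)-1$. Hence one of $a,b$ is a unit. Choose the bases so that this unit is $1$, and apply \eqref{eq:rel}.

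(2) The meridian includes into $E_i'$ as a homology equivalence, and it is acyclic over $\cD$. By \eqref{eq:semi} applied to the pair, $H^*(E_i';\phi_i')$ is torsion. Full faithfulness gives $\mathbb H_i(N'_\cR)\cong\mathbb H_i(FN'_\cR)$, and we compute the classes of both sides using \eqref{eq:triangle}. Since $\chi(Z)=\chi(E_i)=0$, the cohomology of $Z$ or $E_i$ with coefficients of finite length has class zero. This removes the finite length constituents of $FN'_\cR$. It also removes the first term of \eqref{eq:triangle} for $N$ and for $N'_\cR$, because $a$ and $b$ are nonzero. What remains is $[E_i',\phi_i']=[E_i,\phi_i]$.

(3) Represent $V_0FN'$ by a finite free complex $C$ over $\C\Pi$. Each $x\in G_0$ acts by a chain map, whose degree zero part is a matrix $A_x$ over $\C\Pi$. Choose a cocycle $v$ representing the basis of $H^0(C\otimes\cD)$, and a dual cocycle $u$. Then $\phi_0(x)=uA_xv$, so $\phi_0(G_0)$ is bounded.

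Let $\cD_0\subset\cD$ be the division algebra generated by the two images. It contains $\sigma$, by (1). The endomorphisms of $N_\cD$ in the heart of $\cC$ are thus the left $\cD_0$-linear endomorphisms of $\cD$. In the same way, the endomorphisms of $N'_\cD$ are the left $\cD$-linear ones, which form a division ring. The two rings are isomorphic by full faithfulness, so $\dim_{\cD_0}\cD=1$.
\end{proof}

\subsection{Proof of the main result}

The hypotheses of (ii) and (iii) are symmetric in the two spheres, so in those parts it is enough to treat $i=0$.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Take $\Pi=\Z$ in Proposition \ref{prop:compare}. Then $\cR$ is commutative, so the longitudes map to $1$. Part (1) reads $1=m^{-k'}(\pm m)^k$, so $k'=k$. Part (2) says that
\[
\frac{\Delta_{K_i}(\pm m)}{\pm m-1}=\frac{\Delta_{K_i'}(m)}{m-1}
\]
up to a unit of $\C[m^{\pm1}]$. The right side has a pole at $m=1$, so the sign is $+$ and $\Delta_{K_i}=\Delta_{K_i'}$.
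\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Put $n_i=p_iq_i$, so that $n_1=n_0+k$. The sphere $Q_i$ has a circle action with $Z$ as a free orbit, and nearby orbits represent the central element $z_i=l_im^{n_i}$ of $G_i$. By \eqref{eq:rel}, the pair $z=(z_0,sz_1)$ is an automorphism of every module. Monodromy along the circle actions, combined with $s$, realizes $z$ as an automorphism of the identity functor of each of the three categories in \eqref{eq:glue}. So two simple finite-dimensional modules on which $z$ acts by different scalars are orthogonal in all degrees in each of these categories, and hence in $\cC$.

Let $\rho\colon G_0'\to SL_2(\C)$ be irreducible, and let $M,L$ be the eigenvalues of $m,l_0$ on a common eigenline. As in \cite{Ng}, twist $\rho$ by the character $m\mapsto M$, and call the result $V_0$. Then $m-1$ has rank one, and its image $V_1$ is that eigenline. Let $G_1'$ act on $V_1$ by $m\mapsto M^2$. Let $a=m-1$, let $b$ be the inclusion, and let $s=LM^{-2k}$. This defines a module $N'$ in $\cC'$ whose endomorphisms are scalars.

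The object $FN'$ is therefore indecomposable, so $z$ takes a single value $\zeta$ on all its composition factors. On any finite-dimensional module, $m$ has the same determinant on $V_0$ and $V_1$, because $\det(1+ba)=\det(1+ab)$. Also $\det l_i=1$, because $l_i\in[G_i,G_i]$. By Lemma \ref{lem:det}, the complexes $V_0FN'$ and $V_1FN'$ have Euler characteristics $2$ and $1$, and $m$ has determinant $\delta=\pm M^2$ on both. Taking determinants of $z_0$ and $z_1$ gives
\[
\zeta^2=\delta^{n_0},\qquad\zeta/s=\delta^{n_1}.
\]
Eliminating $\zeta$ yields $L^2M^{2n_0}=\pm1$.

This holds for every irreducible $\rho$. So the Newton polygon of the enhanced $A$-polynomial of $K_0'$ lies in a segment of slope $n_0$. By Baldwin--Sivek \cite[Theorem 4.1]{BS}, a knot with this property is trivial or is $T(p,q)$ with $pq=n_0$. The Alexander polynomial determines a torus knot up to mirror image, and the sign of $pq$ determines the chirality. By (i), $K_0'=K_0$.
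\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
We may assume that $K_0'$ is nontrivial. Since $k'=0$, we can take $\Pi=\pi_1Y$ with $Y=S^3_0(K_0')$. By Friedl--L\"uck \cite[Theorem 0.2 and Section 3]{FL}, the twisted $L^2$-Euler characteristic $\sum_j(-1)^j\dim_\cK H_j(Y;\cR)$ is minus the Thurston norm, so it equals $2-2g(K_0')$. The surgery solid torus contributes $1$ to this sum, and its boundary contributes $0$. So the sum for $E_0'$ is $1-2g(K_0')$.

Passing to cohomology shifts torsion modules by one degree. Hence Proposition \ref{prop:compare}(2) and Lemma \ref{lem:MV} give
\[
2g(K_0')-1=\dim_\cK[E_0',\phi_0']=\dim_\cK[E_0,\phi_0]\le2g(K_0)-1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iv)]
If $K_0$ is trivial, use (iii). Otherwise $\Delta_{K_0}\ne1$, so $K_0'$ is nontrivial by (i). First take $\Pi=\overline\Pi_{K_0'}$.

For $x\in\cR^\times$ of degree one, the module $U(x)=\cR/(x-1)\cR$ is one-dimensional over $\cK$. Changing its basis shows that $U(x)\cong U(x')$ if and only if $x$ and $x'$ are conjugate under $\cK^\times$. Since $\phi_1'$ is abelian,
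\[
[E_1,\phi_1]=[E_1',\phi_1']=\sum_\alpha[U(\alpha^{-1}m)]-[U(m)],
\]
where $\alpha$ runs over the zeros of $\Delta_{K_1'}=\Delta_{K_1}$ with multiplicity. If $U(\alpha^{-1}m)\cong U(m)$, then Lemma \ref{lem:conj} gives $\alpha^n=1$ for some $n\ge1$, contrary to the hypothesis. So $U(m)$ is a composition factor of $H^1(E_1;\phi_1)$.

By Lemma \ref{lem:MV}, $\phi_1$ is abelian and $U(\phi_1(m))\cong U(m)$. After conjugating, Proposition \ref{prop:compare} gives
\begin{equation}\label{eq:final}
\phi_0(m)=m,\qquad\phi_0(l_0)=l,\qquad\phi_0(G_0)\text{ is bounded and generating.}
\end{equation}
By Lemma \ref{lem:descend}, the image of $[G_0,G_0]$ generates $\cK=\cD(P)$. The group $[G_0,G_0]$ is finitely generated, so $\cD(P)=\cD(H)$ for a finitely generated $H\le P$, and hence $P=H$. By Stallings' theorem \cite{Sta}, $S^3_0(K_0')$ fibers. So $K_0'$ is fibered, and by (i) it has the same genus as $K_0$.

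We may now take $\Pi=\Pi_{K_0'}$. The same argument gives \eqref{eq:final} for this group, and Proposition \ref{prop:recognize} shows that $K_0'=K_0$.
\end{proof}

We close by comparing methods and indicating where ours stops. The arguments of \cite{GP,SW,AL} use dilations to restrict the diffeomorphism type of the Lagrangian surgery, and in particular to exclude aspherical summands. For nontrivial knots the original surgery is usually aspherical already, which is why we compare representations instead. When $k=\pm1$ the surgered manifold has perfect fundamental group, and we have no substitute for Lemma \ref{lem:semi}. This is the reason that (iii) and (iv) are confined to framing zero. Even in that framing, our results do not exclude that a nearby Hamiltonian isotopy unties a knot with trivial Alexander polynomial.

\end{document}
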